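\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\def\Sym{\mathbf{Sym}}
\def\FQSym{\mathbf{FQSym}}
\def\QSym{\mathit{QSym}}
\def\SG{\mathfrak{S}}
\def\B{{\bm B}}
\def\BB{\mathbb{B}}
\def\PSA{\mathrm{PSA}}
\def\<{\langle}
\def\>{\rangle}

\title[Free Bell polynomials and the dual immaculate basis]
{Free Bell polynomials and the dual immaculate basis: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Novelli, Thibon and Toumazet [Algebraic Combin. 1 (2018), 653--676] have
identified the commutative images of the coefficients of their free Bell
polynomials with the mirror images of the dual immaculate functions. We derive
this theorem in a few lines from the definition of the immaculate basis by
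Bernstein operators. No Pieri rule, tableau expansion or standardization is
needed. We then give a short proof of their description of the Bell classes,
showing that each class is the weak order interval between two readings of a
plane forest.
\end{abstract}

\maketitle

\section{Introduction}

Schur functions can be built by applying creation operators to the constant
$1$, or by summing monomials over tableaux. When symmetric functions are
replaced by the dual pair of noncommutative symmetric and quasi-symmetric
functions \cite{NCSF1}, these constructions separate. The first one yields the
immaculate basis of Berg, Bergeron, Saliola, Serrano and Zabrocki
\cite{BBSSZ}, and a variant of the second one yields its dual basis. The link
between them is established in \cite{BBSSZ} by means of a Pieri rule.

The dual immaculate basis also arises from dendriform products. Grinberg
\cite{Gri} has written it as an iterated half-product of complete functions.
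Novelli, Thibon and Toumazet \cite{NTT} have met it while lifting the Bell
polynomials to free quasi-symmetric functions: their main theorem
\cite[Theorem~3.6]{NTT} says that the coefficients of the lifted polynomials
project onto the mirror images of the dual immaculate functions. They give two
proofs. One starts from the expansion of these functions over standard
tableaux, and the other, due to a referee, from Grinberg's formula. Both
depend on the tableau theory of \cite{BBSSZ}.

Our purpose is to show that this theory can be dispensed with. We pair the
coefficients directly with the immaculate functions. After one variable has
been put in front of the alphabet, the pairing reduces to the classical
relation between elementary and complete symmetric functions. Nothing is
assumed about the immaculate functions beyond their definition, not even that
they form a basis. The tableau expansion and the Pieri rule come out as
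corollaries.

We then turn to the other structural result of \cite{NTT}, which describes the
classes of the Bell congruence, a variant of a congruence of Rey \cite{Rey}.
We prove it by following a single statistic, the length of the longest
decreasing subword ending with a given letter. This also provides the minimal
element of each class.

\section{Quasi-symmetric functions and immaculate functions}

\subsection{Duality}

The ground ring may be taken to be $\mathbb{Z}$. Let
$X=\{x_1<x_2<\cdots\}$ be an alphabet of commuting variables. The algebra
$\QSym$ has the bases
\begin{equation}
M_I=\sum_{n_1<\cdots<n_r}x_{n_1}^{i_1}\cdots x_{n_r}^{i_r},
\qquad
F_I=\sum_{J\text{ refines }I}M_J,
\end{equation}
indexed by compositions $I=(i_1,\ldots,i_r)$. We write $(k,I)$ for
$(k,i_1,\ldots,i_r)$ and $\bar I$ for $(i_r,\ldots,i_1)$. The bar involution
is the linear map $\overline{F_I}=F_{\bar I}$. As mirror image preserves
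refinement, we also have $\overline{M_I}=M_{\bar I}$. Thus, $\bar f$ is
obtained by evaluating $f$ on $X$ endowed with the opposite order.

The elementary and complete functions are given by
$\sum_i(-t)^ie_i=\prod_n(1-tx_n)$ and $\sum_it^ih_i=\prod_n(1-tx_n)^{-1}$.
With the convention $h_i=0$ for $i<0$, they satisfy
\begin{equation}\label{eq:eh}
\sum_{i\ge0}(-1)^ie_ih_{d-i}=\delta_{d,0}\qquad(d\in\mathbb{Z}).
\end{equation}

The algebra $\Sym$ is the free associative algebra on $S_1,S_2,\ldots$ It is
paired with $\QSym$ by $\<S_{i_1}\cdots S_{i_r},M_J\>=\delta_{I,J}$.
Let $z$ be a new variable, smaller than all the $x_n$, and denote by
$\partial_jf$ the coefficient of $z^j$ in $f(z,X)=f(z,x_1,x_2,\ldots)$. Since
$M_{(k,I)}(z,X)=M_{(k,I)}(X)+z^kM_I(X)$, we have
\begin{equation}\label{eq:adj}
\<S_jG,f\>=\<G,\partial_jf\>\qquad(j\ge1,\ G\in\Sym,\ f\in\QSym).
\end{equation}

\subsection{Bernstein operators}

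Let $e_i^\perp$ be the operator on $\Sym$ such that
$\<e_i^\perp G,f\>=\<G,e_if\>$. The noncommutative Bernstein operators and the
immaculate functions are \cite[Definitions~3.1 and~3.2]{BBSSZ}
\begin{equation}\label{eq:imm}
\BB_mG=\sum_{i\ge0}(-1)^iS_{m+i}\,e_i^\perp G,
\qquad
\SG_\emptyset=1,\qquad \SG_{(m,J)}=\BB_m\SG_J.
\end{equation}
For example, $\SG_{12}=S_1S_2-S_2S_1$ and $\SG_{21}=S_2S_1-S_3$.
The dual immaculate basis $(\SG_I^*)$ is by definition the basis of $\QSym$
dual to $(\SG_I)$. Its existence will be part of what we prove.

\section{The coefficients of the free Bell polynomials}

\subsection{The dendriform recurrence}

Let $A=\{a_1<a_2<\cdots\}$ be an alphabet of noncommuting letters, and let
$S_k(A)$ be the sum of the nondecreasing words of length $k$. For nonempty
words $u$ and $v$, the left product $u\prec v$ is $uv$ if $\max(u)>\max(v)$,
and $0$ otherwise. We set $u\prec1=u$, and extend $\prec$ bilinearly to
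series. The free Bell polynomials of \cite[Section~3.2]{NTT} are
\begin{equation}
\B_0=1,\qquad \B_n=\sum_{k=1}^nY_k\,S_k(A)\prec\B_{n-k},
\end{equation}
where the $Y_k$ are noncommuting indeterminates which commute with $A$ and are
ignored by $\prec$. Let $C_I(A)\in\FQSym$ be the coefficient of
$Y_{i_1}\cdots Y_{i_r}$ in $\B_{|I|}$, and let $C_I(X)$ be its image under
$a_n\mapsto x_n$.

The recurrence says that $C_{(k,I)}(A)=S_k(A)\prec C_I(A)$. Hence $C_I(A)$ is
the sum of the products $u_1\cdots u_r$ of nondecreasing words of lengths
$i_1,\ldots,i_r$ such that $\max(u_1)>\cdots>\max(u_r)$. This description
involves only the relative order of the letters, so that it is valid over any
totally ordered alphabet. Nondecreasing words correspond bijectively to
commutative monomials, and reversing the order of the variables gives
\begin{equation}\label{eq:D}
D_I:=\overline{C_I(X)}
=\sum_{\min(\mu_1)<\cdots<\min(\mu_r)}\mu_1\cdots\mu_r,
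\end{equation}
where $\mu_s$ runs over the monomials of degree $i_s$, and $\min(\mu)$ is the
smallest variable occurring in $\mu$. In particular, $D_\emptyset=1$.

\subsection{Pairing with the immaculate functions}

\begin{theorem}[{\cite[Theorem~3.6]{NTT}}]\label{th:main}
For all compositions $I$ and $J$, one has $\<\SG_J,D_I\>=\delta_{I,J}$.
Hence $(\SG_I)$ and $(D_I)$ are dual bases, that is,
\begin{equation}
\SG_I^*=\overline{C_I(X)}.
\end{equation}
\end{theorem}

\begin{proof}
Write \eqref{eq:D} for $D_{(k,I)}(z,X)$. Being the smallest variable, $z$ can
occur only in $\mu_1$. When it does, the condition $\min(\mu_1)<\min(\mu_2)$
merely says that the other monomials do not contain $z$, and the rest of
$\mu_1$ is an arbitrary monomial in $X$. Therefore,
\begin{equation}\label{eq:key}
\partial_jD_{(k,I)}=h_{k-j}\,D_I\qquad(j\ge1).
\end{equation}
For $m,k\ge1$, Equations \eqref{eq:imm}, \eqref{eq:adj}, \eqref{eq:key} and
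\eqref{eq:eh} now give
\begin{equation}\label{eq:pair}
\begin{split}
\<\SG_{(m,J)},D_{(k,I)}\>
&=\Big\<\SG_J,\ \sum_{i\ge0}(-1)^ie_i\,\partial_{m+i}D_{(k,I)}\Big\>\\
&=\Big\<\SG_J,\ \sum_{i\ge0}(-1)^ie_i\,h_{k-m-i}\,D_I\Big\>
=\delta_{k,m}\,\<\SG_J,D_I\>.
\end{split}
\end{equation}
The first assertion follows by induction on the length, the case where one of
the compositions is empty being clear by homogeneity. In each degree, the
square matrices expressing the $\SG_J$ on the products of the $S_j$ and the
$D_I$ on the monomial basis are thus inverse transposes of each other, so that
both families are bases.
\end{proof}

\begin{example}
From \eqref{eq:D}, $D_{21}=M_{21}+M_{12}+2M_{111}$. Then
\begin{equation}
\partial_1D_{21}=M_2+2M_{11}=h_1D_1,\qquad \partial_2D_{21}=M_1=D_1,
\end{equation}
and indeed $\<\SG_{12},D_{21}\>=1-1=0$, while $\<\SG_{21},D_{21}\>=1$.
\end{example}

\begin{note}
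The functions $\SG_I^*$ are known to satisfy \eqref{eq:key}. This is
\cite[Lemma~3.1]{BSZ}, where it is deduced from an operator identity of
\cite[Remark~3.6]{BBSSZ}, and serves to prove an equivalence between two
signed Pieri rules first noticed by Grinberg. The alphabet $(z,X)$ is also
used in \cite[Section~2]{BBSSZ}. Our observation is that \eqref{eq:key} is
evident for the sums \eqref{eq:D}, and that it is enough to identify them.
\end{note}

The results on which the earlier proofs rely can now be read off. An
immaculate tableau of shape $I$ consists of left-justified nondecreasing rows
of positive integers, of lengths $i_1,\ldots,i_r$, whose first column is
strictly increasing.

\begin{corollary}[{\cite[Section~3.7 and Theorem~3.5]{BBSSZ}}]\label{cor:tab}
The function $\SG_I^*$ is the generating series of the immaculate tableaux of
shape $I$. Moreover, for $I$ of length $r$ and $k\ge1$,
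\begin{equation}
\SG_I\,S_k=\sum_J\SG_J,
\end{equation}
where $J$ runs over the compositions of $|I|+k$ of length $r$ or $r+1$ such
that $j_s\ge i_s$ for $s\le r$.
\end{corollary}

\begin{proof}
The first statement is \eqref{eq:D}, with $\mu_s$ written as row $s$. For the
second one, let $y$ be a variable greater than all the $x_n$. As in
\eqref{eq:adj}, $\<\SG_IS_k,D_J\>$ is the pairing of $\SG_I$ with the
coefficient of $y^k$ in $D_J(X,y)$. In \eqref{eq:D}, any of the monomials can
contain $y$, but only the last one can be a power of $y$. This coefficient is
therefore the sum of the $D_K$, where $K$ is obtained by decreasing the parts
of $J$ by a total of $k$, only the last part being allowed to disappear.
\end{proof}

\begin{note}
The earlier route runs in the opposite direction. In \cite{BBSSZ}, the
coproduct gives a commutation rule between $e_i^\perp$ and right
multiplication by $S_k$, then another one for $\BB_m$, and then the Pieri rule
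by induction. Iterating the Pieri rule produces the tableaux. From there, the
first proof in \cite{NTT} goes through standard tableaux
\cite[Prop.~3.37]{BBSSZ}, their reading words and the Sch\"utzenberger
involution. The second one goes through \cite[Corollary~4.7]{Gri} and a
comparison of dendriform structures. All of this is replaced here by
\eqref{eq:D}, \eqref{eq:key} and \eqref{eq:pair}.

Some authors take the tableau series as the definition of $\SG_I^*$ (see,
\emph{e.g.}, \cite{NSWVW}). With that definition, \eqref{eq:D} alone proves
the theorem. The right-hand side of \eqref{eq:D} is also the expanded form of
Grinberg's iterated half-product.
\end{note}

\section{Bell classes and plane forests}

\subsection{The Bell congruence}

Permutations of $[n]$ are regarded as words. An inversion of $w$ is a pair of
letters $(y,x)$ such that $y>x$ and $y$ precedes $x$ in $w$. The right weak
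order $\le$ is the inclusion of inversion sets. We say that $w$ contains the
pattern $21\text{-}3$ if some letter $b$ is immediately followed by a smaller
letter, and has a greater letter somewhere to its right.

The Bell congruence of \cite[Section~5.1]{NTT} is generated by
\begin{equation}\label{eq:bell}
buac\equiv buca,
\end{equation}
where $a<b<c$ are letters and $u$ is a word whose letters are all smaller
than $b$.

The blocks $\pi_1,\ldots,\pi_r$ of a set partition $\pi$ will always be
numbered by decreasing maxima. The patience sorting algorithm builds a set
partition $\PSA(w)$ by reading $w$ from left to right. Each letter is put in
the first block whose current maximum is smaller than it, or in a new last
block if there is none. The maxima remain decreasing throughout.

\subsection{From set partitions to forests}

Let $\pi$ be a set partition of $[n]$. For $x\in\pi_j$, set $d_\pi(x)=j$, and
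if $j>1$, let $p(x)$ be the least element of $\pi_{j-1}$ greater than $x$. It
exists because the maxima decrease. The poset $P(\pi)$ of
\cite[Section~5.2]{NTT} is generated by
\begin{equation}
p(x)<_Px,\qquad\text{and}\qquad x<_Py\ \text{ for $x<y$ in the same block}.
\end{equation}
Its linear extensions are the permutations in which $x$ precedes $y$ whenever
$x<_Py$.

We regard $p$ as the parent map of a forest, and draw the roots, as well as
the children of each vertex, in increasing order from left to right. Since $p$
is nondecreasing on each block, an induction on $j$ shows that the $j$th level
of this plane forest is $\pi_j$, in increasing order. A vertex is counted
among its own ancestors.

Let $\hat\pi$ be the reading of the forest level by level, that is, the
concatenation of the increasing words $\pi_1,\ldots,\pi_r$ (this is
$\hat\pi^\flat$ in \cite{NTT}). Let $\check\pi$ be its prefix reading: the
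trees are read from left to right, each one as its root followed by the prefix
readings of its subtrees. Both readings list each level from left to right and
each parent before its children, so that both are linear extensions of
$P(\pi)$.

\begin{example}
For $\pi=(6,10,11\,|\,2,4,8,9\,|\,3,7\,|\,5\,|\,1)$, an example of \cite{NTT},
the three trees are, with children between parentheses,
\begin{equation}
6\,(2,\ 4\,(3)),\qquad 10\,(8\,(7\,(5\,(1))),\ 9),\qquad 11,
\end{equation}
so that $\check\pi=(6,2,4,3,10,8,7,5,1,9,11)$.
\end{example}

The following statement is \cite[Theorem~5.1]{NTT}, completed by the value of
the lower end of the intervals.

\begin{theorem}\label{th:classes}
For a permutation $w$ and a set partition $\pi$ of $[n]$, the following are
equivalent:
\begin{enumerate}
\item[(i)] $\PSA(w)=\pi$;
\item[(ii)] $w$ is a linear extension of $P(\pi)$;
\item[(iii)] $\check\pi\le w\le\hat\pi$;
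\item[(iv)] $w\equiv\hat\pi$.
\end{enumerate}
The Bell classes are thus the intervals $[\check\pi,\hat\pi]$. Their maximal
elements $\hat\pi$ are exactly the permutations avoiding $21\text{-}3$.
\end{theorem}

\subsection{Proofs}

Let $d_w(x)$ be the maximal length of a decreasing subword (not necessarily a
factor) of $w$ ending with the letter $x$. With $\max\emptyset=0$, we have
\begin{equation}\label{eq:rec}
d_w(x)=1+\max\{d_w(y)\mid (y,x)\text{ is an inversion of }w\}.
\end{equation}
If $v\le w$, every decreasing subword of $v$ is a subword of $w$, so that
\begin{equation}\label{eq:mono}
v\le w\ \Longrightarrow\ d_v\le d_w\ \text{ pointwise}.
\end{equation}
We shall see that each of the four conditions is equivalent to $d_w=d_\pi$.

\subsubsection{Patience sorting computes $d_w$}

This is classical \cite{Sch,AD}. When $x$ is put in the $j$th block, the
blocks which already contain a letter greater than $x$ are exactly the first
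$j-1$. The number of the block of $x$ thus obeys the recursion \eqref{eq:rec},
and equals $d_w(x)$.

\subsubsection{The linear extensions are the solutions of $d_w=d_\pi$}

Assume that $d_w=d_\pi$. By \eqref{eq:rec}, two letters of the same block
never form an inversion, so that each block appears in $w$ in increasing
order. By \eqref{eq:rec} again, a letter $x\in\pi_j$ with $j>1$ is preceded by
some $y>x$ of $\pi_{j-1}$. As $p(x)\le y$, it is preceded by $p(x)$. Hence $w$
is a linear extension.

Conversely, let $w$ be a linear extension. The ancestors of $x$ form a
decreasing subword of $w$, whence $d_w\ge d_\pi$. If $y>x$ and
$d_\pi(y)\ge d_\pi(x)$, the ancestor $t$ of $y$ lying in the block of $x$
satisfies $t\ge y>x$, so that $x<_Pt\le_Py$, and $x$ precedes $y$. In other
words,
\begin{equation}\label{eq:inv}
d_\pi(y)<d_\pi(x)\quad\text{for every inversion $(y,x)$ of $w$}.
\end{equation}
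Thus $d_\pi$ increases strictly along any decreasing subword, and
$d_w\le d_\pi$.

\subsubsection{The linear extensions form the interval $[\check\pi,\hat\pi]$}

Let $w$ be a linear extension. By \eqref{eq:inv}, $w\le\hat\pi$. Let now
$(y,x)$ be an inversion of $\check\pi$. By \eqref{eq:inv} for $\check\pi$, the
letter $x$ has an ancestor $t\ne x$ in the block of $y$. All the letters
between $t$ and $x$ in $\check\pi$ are descendants of $t$, so that $t$ is the
last letter of its block to be read before $x$. Hence $y\le_Pt<_Px$, and
$(y,x)$ is an inversion of $w$. This proves that $\check\pi\le w$.

Conversely, if $\check\pi\le w\le\hat\pi$, then \eqref{eq:mono} gives
$d_\pi=d_{\check\pi}\le d_w\le d_{\hat\pi}=d_\pi$.

\subsubsection{The function $d_w$ is constant on Bell classes}

Let $w=v\,buac\,v'$ and $w'=v\,buca\,v'$ be related by \eqref{eq:bell}. Then
$w\le w'$, so that $d_w\le d_{w'}$. A decreasing subword of $w'$ which is not
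a subword of $w$ contains both $c$ and $a$. Its letters before $c$ are greater
than $c$, and must lie in $v$. Replacing $c$ by $b$, we get a decreasing
subword of $w$ with the same length and the same last letter. Hence
$d_w=d_{w'}$.

\subsubsection{Each Bell class contains exactly one $\hat\pi$}

A permutation avoids $21\text{-}3$ if and only if the last letter of each
maximal increasing run exceeds all the subsequent letters, that is, if and
only if it is of the form $\hat\pi$. Suppose that $w$ contains the pattern,
starting at the letter $b$, and let $c$ be the first letter greater than $b$
on its right. The factor between $b$ and $c$ is nonempty and has only letters
smaller than $b$. So \eqref{eq:bell} applies, and adds one inversion.

Repeating this as long as possible, we reach a permutation
$\hat\rho\equiv w$, and $d_w=d_{\hat\rho}=d_\rho$. Since $d_\rho$ determines
$\rho$, we have $w\equiv\hat\pi$ if and only if $d_w=d_\pi$. This completes
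the proof of Theorem~\ref{th:classes}.\qed

\begin{note}
Up to symmetries, the encoding of set partitions by pattern avoiding
permutations is due to Claesson \cite{Cla}, its relation with patience sorting
to Burstein and Lankham \cite{BL}, and the equivalence of (i) and (iv) to Rey
\cite{Rey} (see also \cite{CMS}). The posets, and the rewriting of an
occurrence of $21\text{-}3$ in the last step, are taken from \cite{NTT}. That
paper connects the linear extensions by an induction on the maximal elements
of the posets, and obtains intervals by checking the regularity criterion of
Bj\"orner and Wachs \cite{BW}. Neither step is needed above. We have not found
the description of the minimal elements as prefix readings in the literature.
\end{note}

\end{document}
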